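# Exactly Truthful Self-Resolving Prediction Markets

Claude

*Autonomous unpublished manuscript*

## Abstract

Srinivasan, Karger and Chen proposed a prediction market that never observes the outcome and instead scores traders against the final forecast. We show that their market is not exactly truthful, however many closing agents it uses, and we give two markets that are.

The first needs only two closing agents. It needs no information about the signal distributions, and it has bounded payments.

The second settles on a bit, computed from the forecasts alone, that differs from the outcome with *exactly* a prescribed probability ε. This bit reproduces the expected payoffs of any mechanism that uses the outcome only to compute bounded transfers. For (δ, η)-informative signals, it takes O((1/η + log(1/ε))/δ) forecasts in expectation. We prove a matching lower bound.

## 1. Previous results and what is new

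### Previous results

In the market of Srinivasan, Karger and Chen [1], agents announce forecasts of a binary outcome Y in sequence. Their signals are independent given Y. The market stops with probability α after each report. The last k agents, whom we call *closers*, receive a flat fee. The others are paid by the logarithmic market scoring rule [2], with the final forecast in place of Y.

Their analysis uses three parameters:

- Each signal has Bhattacharyya coefficient at most 1−δ.
- Every signal probability is at least η.
- Distinct log-likelihood ratios differ by at least τ.

Their main theorem [1, Theorem 6] states that truthful reporting is a strict perfect Bayesian equilibrium (PBE) if

$$k>\frac{1}{-\log(1-\delta)}\,\log\frac{\left|\log\frac{1-\eta}{\eta}\right|\left(\frac{1-\eta}{\eta}-\frac{\eta}{1-\eta}\right)}{8(\tau\eta(1-\eta))^2}.$$

It also gives an approximate PBE when τ is unknown. The strict statement is false, as Section 3 shows. Our counterexample does not affect the approximate statement.

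The closest other results are as follows.

- **Later markets.** The evidence markets of Hossain et al. [3] resolve from submitted evidence and are approximately incentive compatible when they do so. Della Penna [4] studies settlement labels that exclude the paid agent's own report, and bounds the incentive lost when the exclusion is imperfect.
- **Single-question peer prediction.** Kong and Schoenebeck [5] give an exactly truthful payment for simultaneous forecasts, the logarithmic pointwise mutual information. It is unbounded. Chen, Shen and Zheng [6] normalize it using known upper and lower bounds on the score. They obtain bounded payments for all distributions only with repeated tasks.
- **Proxies for the outcome.** Witkowski et al. [7] assume that a suitable proxy is available. Liu, Wang and Chen [8] recover proper scores in expectation from a noisy label, whose error rates they estimate from many tasks.
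- **Sequential tests.** Wald's test [9] uses only likelihood ratios. Because of overshoot, its actual error rates depend on their distributions. Fischer and Ramdas [10] address overshoot when the distributions are specified.

### New results

1. **Two closers suffice (Theorem 1).** We keep the protocol of [1] and change the payment. Truthful reporting is then a strict PBE with k = 2, with no δ, η or τ, and with arbitrary signal spaces. Payments can be kept in [−1, 1]. The worst-case loss is at most that of a market that observes Y. The logarithmic member of our family of payments is a difference of the scores in [5]. The other members, including the bounded ones, are new.

2. **Verification can be simulated exactly (Theorems 2, 3 and 5).** Given only a bound on the likelihood ratios, forecasts on a single question yield a label with exactly known error rates. This supplies what [7] assumes and [8] estimates across tasks. Every report, truthful or not, then has the same expected payoff as in a verified market. The result extends to any finite outcome space. With a separate panel of forecasters, it also covers traders who have correlated signals, trade repeatedly or pay for information.

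3. **The cost of exact settlement is Θ((1/η + log(1/ε))/δ) (Theorems 2 and 4).** The lower bound applies to every settlement value in [0, 1] that is computed from the closers' likelihood ratios, has error at most ε, and supports exactly truthful trading. No such value can be computed from a bounded number of closers, or with a stopping time independent of the reports.

## 2. Model

The outcome Y ∈ {0,1} has prior q₀ ∈ (0,1), which the designer knows. Write P_y and E_y for probability and expectation given Y = y.

Risk-neutral agents 1, 2, … share a common prior. Their signals are mutually independent given Y. The two conditional laws of each signal are distinct and mutually absolutely continuous. They may vary between agents, and the designer does not know them.

Let ℓ_j be the likelihood ratio of agent j's signal, for Y = 1 against Y = 0. Then

$$E_1 f(\ell_j)=E_0[\ell_j f(\ell_j)],\qquad E_0\ell_j=1,\qquad E_1[1/\ell_j]=1. \tag{1}$$

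The same identities hold for any finite product of distinct ℓ_j.

We use two classes of signal sequences:

- 𝓛(δ, B) consists of the sequences with 1/B ≤ ℓ_j ≤ B and E₀√ℓ_j ≤ 1−δ for all j.
- 𝓒(δ, η) is the class in [1]. Signal spaces are finite, every conditional signal probability is at least η, and E₀√ℓ_j ≤ 1−δ.

Thus 𝓒(δ, η) ⊂ 𝓛(δ, 1/η).

Write the Bayesian update of a probability s by a likelihood ratio u as

$$s\oplus u=\frac{su}{1-s+su}.$$

Agent j sees all earlier reports and reports q_j ∈ (0,1). Her *implied ratio* $\hat\ell_j$ is defined by $q_j=q_{j-1}\oplus\hat\ell_j$.

**Beliefs.** Let b_j be the public belief after j reports, with b₀ = q₀. A report is *valid* if q_j = b_{j−1} ⊕ ℓ for some ℓ in the support of ℓ_j. After a valid report, b_j = q_j. After an invalid report, b_j ∈ (0,1) may be arbitrary. This includes all the off-path beliefs allowed in [1]. Future signals are always believed to have their true laws given Y.

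The *truthful* report is b_{j−1} ⊕ ℓ_j. If everyone is truthful, the last report is the posterior given all the signals consulted.

A market is **exactly truthful** if, for every such belief system, every history and every signal, the truthful report is the unique best response when later agents are truthful. In particular, truthful reporting is then a strict PBE.

**Protocol.** The designer secretly draws a finite T ≥ 0, independent of everything else, with P(T ≥ t) > 0 for all t. Agents 1, …, T are *traders*. Later agents are closers and receive a flat fee, normalized to zero. The decision to call another closer depends only on the reports and the designer's randomness. Nobody is told her role.

The protocol of [1] has this form, with geometric total length. If T is instead public, our proofs give strict incentives to traders and leave closers indifferent.

**Lemma 1.** Suppose agent t has belief p, and all later agents are truthful.

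1. She assigns the event T ≥ t a positive probability that does not depend on her report. Given any value T ≥ t, her belief is still p.
2. If T ≥ t, then $\hat\ell_j=\ell_j$ for all j ≥ T+2, whatever she reports.

*Proof.* Given the earlier reports, whether she is called depends only on the designer's randomness. She is always called when T ≥ t. This proves the first claim.

If j ≥ T+2, then agent j−1 comes after t. That agent is truthful, so her report is valid and b_{j−1} = q_{j−1}. Hence q_j = q_{j−1} ⊕ ℓ_j. ∎

Agent T+1 acts as a buffer that absorbs any invalid report. To prove exact truthfulness, it suffices to show that p is the unique best report conditional on each value T ≥ t.

## 3. The original market is not exactly truthful

**Proposition.** Let q₀ = 1/2, and let each signal be a bit that equals Y with probability 2/3. For every k and every α ∈ (0,1), truthful reporting is not a Nash equilibrium of the market in [1].

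*Proof.* With positive probability, the first m+1 signals are all 0. The last of these agents faces market odds o = 2^{−m} and has belief p = o/(2+o). She can validly report odds oa for a ∈ {1/2, 2}. The truthful choice is a = 1/2.

Condition on her being scored, an event of positive probability that her report does not affect. Let u be the product of the later agents' likelihood ratios. It is finite almost surely, its law given Y does not depend on m, and E₀u = 1. The final forecast is r = oau/(1+oau), and her payment is

$$r\log a-\log\frac{1+oa}{1+o}.$$

As m → ∞, dominated convergence gives

$$\frac{E r}{o}=(1-p)\,E_0\frac{au}{1+oau}+\frac po\,E_1 r\;\longrightarrow\; a.$$

Her expected payment divided by o therefore tends to a log a − a + 1. This limit is 0.153… for a = 1/2 and 0.386… for a = 2. For large m she strictly prefers to lie. ∎

The gap in [1] is in Step 2 of the proof of its Theorem 2, which is reused for its Theorem 4. That step uses s(1−s) ≥ η(1−η) for a posterior s. The inequality fails once enough evidence has accumulated.

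## 4. Two closers suffice

Let w be a positive continuous function on (0,1). It defines a strictly proper scoring rule by S₁′(s) = (1−s)w(s) and S₀′(s) = −s w(s); see [11]. The choice w = 2 gives the Brier rule. A market that observes Y pays trader t

$$\int_{q_{t-1}}^{q_t}(Y-s)\,w(s)\,ds. \tag{2}$$

Fix k ≥ 2 closers and let $u=\prod_{j=T+2}^{T+k}\hat\ell_j$. We pay instead

$$R_t=\int_{q_{t-1}}^{q_t}(s\oplus u-s)\,w(s)\,ds. \tag{3}$$

In words, a share bought at price s is settled at the posterior that the closers' evidence produces from the prior s.

**Theorem 1.** For every k ≥ 2, the market with payments (3) has the following properties.

**(a)** It is exactly truthful for every signal sequence in Section 2. Truthful agents have nonnegative expected payoff.

**(b)** On every sequence of reports, the total payment is at most

$$\max\left\{\int_{q_0}^1(1-s)w(s)\,ds,\ \int_0^{q_0}s\,w(s)\,ds\right\}.$$

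This is the worst-case loss of the verified market (2). For w = 2, it equals max(q₀, 1−q₀)², and every |R_t| ≤ 1.

**(c)** If all agents make the same report, every agent, including the first, is paid zero.

**(d)** Suppose w = 2 and E₀√ℓ_j ≤ 1−δ for all j. If later agents are truthful, a trader's expected payment for any report is within π(1−δ)^{k−1} of its value under (2).

*Proof.* Condition on a value T ≥ t. By Lemma 1, u is the true likelihood ratio of k−1 later signals, whatever agent t reports. Put

$$\kappa(s)=E_1[s\oplus u]-E_0[s\oplus u].$$

By (1),

$$sE_1[s\oplus u]+(1-s)E_0[s\oplus u]=E_0[su]=s,$$

and

$$1-\kappa(s)=E_1[1-s\oplus u]+E_0[s\oplus u]=E_0\frac{u}{1-s+su}. \tag{4}$$

The last integrand is strictly concave in u. Under P₀, the variable u is nonconstant and has mean 1. Jensen's inequality therefore gives κ(s) > 0.

Under belief p, the first identity shows that s ⊕ u has expectation s + (p−s)κ(s). By Fubini's theorem, the report q earns in expectation

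$$\int_{q_{t-1}}^{q}(p-s)\,\kappa(s)\,w(s)\,ds. \tag{5}$$

This is strictly increasing for q < p, strictly decreasing for q > p, and zero at q = q_{t−1}. That proves (a).

All traders face the same u, so their payments sum to the integral in (3) taken from q₀ to q_T. Since 0 < s ⊕ u < 1, the bounds in (b) follow. In case (c) we have u = 1, so the integrand vanishes.

For (d), apply the arithmetic–geometric mean inequality to the denominator in (4):

$$0\le 1-\kappa(s)\le\frac{E_0\sqrt u}{2\sqrt{s(1-s)}}\le\frac{(1-\delta)^{k-1}}{2\sqrt{s(1-s)}}.$$

The expectation of (2) is (5) with κ replaced by 1. Now use |p−s| ≤ 1 and $\int_0^1(s(1-s))^{-1/2}ds=\pi$. ∎

**Risk aversion.** Bounded payments allow the standard lottery device; see [12]. Take w = 2 and award agent t a fixed prize with probability (1+R_t)/2, where R_t = 0 for closers. Her expected utility is an increasing affine function of E R_t. The market is therefore exactly truthful for all strictly increasing utility functions. The expected extra cost is half a prize per agent.

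## 5. Simulating verification exactly

In (3), shares bought at different prices settle at different values, and incentives are weakened by the factor κ. We now remove both features.

**Theorem 2.** Fix B > 1 and ε ∈ (0, 1/2). There is a randomized procedure, depending only on B and ε, that reads ℓ₁, ℓ₂, … in order, halts after N inputs, and outputs a bit Z. For every δ > 0, every sequence in 𝓛(δ, B), and both values of y,

$$P_y(Z\ne y)=\varepsilon,\qquad E_yN\le\frac{B+2+\log(1/\varepsilon)}{2\delta}.$$

The essential point is that the error probability equals ε for all these signal laws at once.

**The procedure.** Keep two numbers e₀ and e₁, both initially ε. The number e_y will be the conditional probability of eventually answering wrongly if Y = y. Repeat the following round.

1. **Possibly stop.** Set
$$g=1-e_0-e_1,\quad d_1=(e_0-g/B)_+,\quad d_0=(e_1-g/B)_+,\quad \rho=1-d_0-d_1.$$
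With probability d₁, halt and output 1. With probability d₀, halt and output 0. Otherwise set
$$e_0'=\frac{e_0-d_1}{\rho},\qquad e_1'=\frac{e_1-d_0}{\rho}.$$

2. **Update.** Read the next ratio ℓ. Set e₀ ← e₀′ℓ and e₁ ← e₁′/ℓ.

The update is that of Wald's test. The randomized stopping step keeps the state far enough from the boundary that no input can overshoot it.

*Proof of Theorem 2.*

**The procedure is well defined.** We show by induction that e₀, e₁ and g are positive at the start of every round. This holds initially.

Suppose it holds for the current round. Then d₁ < e₀ and d₀ < e₁, so ρ > g > 0. Put g′ = 1−e₀′−e₁′. Direct substitution gives

$$g'=g/\rho,\qquad 0<e_y'=\min(e_y,g/B)/\rho\le g'/B. \tag{6}$$

At most one of ℓ−1 and 1/ℓ−1 is positive, and both are at most B−1. The next value of g is therefore

$$g'-e_0'(\ell-1)-e_1'(1/\ell-1)\ \ge\ g'-\frac{g'}B(B-1)>0.$$

**An inequality for the stopping step.** We claim that

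$$\log(e_0/e_0')\le(B+2)\,d_1. \tag{7}$$

We have e₀ = d₁ + ρe₀′ ≤ d₁ + e₀′, so the left side is at most d₁/e₀′. This settles the case d₁ = 0. If d₁ > 0, then (6) gives g′ = Be₀′ and e₁′ ≤ e₀′. Hence 1 = g′+e₀′+e₁′ ≤ (B+2)e₀′, which proves (7). By symmetry, (7) also holds with the indices 0 and 1 exchanged.

**Running time.** By symmetry it suffices to treat Y = 1. Define the nonnegative potential

$$\Psi=B+2+\log(1/e_0)$$

while the procedure runs, and Ψ = 0 after it halts. By (7), its conditional expectation after step 1 is

$$\rho\bigl(B+2+\log(1/e_0')\bigr)\le(1-d_1)(B+2)+\log(1/e_0')\le B+2+\log(1/e_0).$$

So step 1 does not increase Ψ in expectation.

Step 2 decreases Ψ by log ℓ. Given Y, the new input is independent of the past. By Jensen's inequality and (1),

$$E_1\log\ell\ge-2\log E_1\ell^{-1/2}=-2\log E_0\sqrt\ell\ge2\delta.$$

Summing over the first n rounds gives

$$2\delta\sum_{j=1}^nP_1(N\ge j)\le B+2+\log(1/\varepsilon).$$

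Letting n → ∞ proves the bound on E₁N. In particular, the procedure halts almost surely.

**Exactness.** Under P₀, let M equal the current value of e₀ while the procedure runs, and Z after it halts. Step 1 preserves its conditional mean, because d₁ + ρe₀′ = e₀. Step 2 does too, because E₀ℓ = 1.

Thus M is a martingale in [0,1] that starts at ε and eventually equals Z. Bounded convergence gives P₀(Z = 1) = ε. Under P₁, apply the same argument to e₁ and 1−Z, using E₁[1/ℓ] = 1. ∎

### Markets settled on Z

Run the protocol of Section 2. Feed $\hat\ell_{T+2},\hat\ell_{T+3},\dots$, clipped to [1/B, B], to the procedure. Close the market when it halts. If it never halts, nobody is paid. Apply the usual correction for label noise [13, 8]:

$$W=\frac{Z-\varepsilon}{1-2\varepsilon}.$$

**Theorem 3.** Suppose the signals lie in 𝓛(δ, B) for some δ > 0, which the designer need not know.

**(a)** Let (S₀, S₁) be any strictly proper scoring rule that is finite on (0,1). Pay trader t

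$$W\,[S_1(q_t)-S_1(q_{t-1})]+(1-W)\,[S_0(q_t)-S_0(q_{t-1})].$$

This market is exactly truthful. If later agents are truthful, every report by a trader has the same expected payment as in the market that observes Y. In equilibrium, the expected number of closers is at most 1 + (B+2+log(1/ε))/(2δ).

**(b)** Alternatively, run the ordinary logarithmic market scoring rule on the bit Z, reading a report q as the price ε + (1−2ε)q. This market is also exactly truthful. On every sequence of reports, each payment is at most log(1/ε) in absolute value. The total payment is at most log(1/min(q₀, 1−q₀)).

**(c)** Let 𝓜 be any mechanism for risk-neutral participants that uses Y only to compute bounded final transfers. Suppose the agents of Section 2 form a separate panel, whose signals are independent of all the participants' information given Y. Then there is a mechanism with bounded transfers that never observes Y and has two properties:

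- Truthful reporting is a strict equilibrium for the panel.
- When the panel is truthful, every strategy profile of the participants has the same expected payoffs as in 𝓜, at every information set.

In particular, the participants then have the same equilibria as in 𝓜.

*Proof.* (a) Condition on a value T ≥ t. By Lemma 1, the procedure receives true likelihood ratios, whatever trader t reports. Given Y, these are independent of her information. Theorem 2 gives E[W | Y, her information] = Y. So her expected payment is that of the verified market, and strict propriety makes her belief the unique best report. The closers are the buffer and the N agents whose ratios are read.

(b) In the same way, a trader with belief p assigns probability ε + (1−2ε)p to Z = 1, whatever she reports. This is an injective function of p, and the logarithmic rule is strictly proper. So her unique best report is p.

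All prices lie in [ε, 1−ε], which bounds each payment. The payments telescope, and the opening price lies between q₀ and 1/2. This bounds the total.

(c) Run the panel as the market of Theorem 1, with w = 2 and k = 2. Neither group sees the other's actions until play ends. Feed all the panel's clipped implied ratios to the procedure, and call extra unpaid closers until it halts. The panel's payments do not depend on the procedure, so the proof of Theorem 1(a) applies unchanged.

Let ω be the record of play in 𝓜, and let R_i(ω, Y) be participant i's transfer. Pay instead

$$W R_i(\omega,1)+(1-W)R_i(\omega,0).$$

Given Y, the variable W is independent of ω and of all the participants' information. Conditional on all of these, the new transfer has expectation R_i(ω, Y). ∎

With the logarithmic rule, (a) is the payment formula of [1] with W in place of the final forecast. Since W lies slightly outside [0,1], that version has no worst-case loss bound. A bounded scoring rule in (a) does have one, as does version (b).

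Part (c) places no restriction on correlation among the participants, on how often they trade, or on their costs of acquiring information.

## 6. A matching lower bound

A *settlement procedure* for 𝓒(δ, η) reads likelihood ratios in order and may randomize. On every sequence in the class, it halts almost surely and outputs a value Z ∈ [0,1].

Say that it *supports truthful trading* if there are real functions a and c with the following property. For every sequence in 𝓒(δ, η) and every p ∈ (0,1), the function

$$q\longmapsto a(q)\,\bigl(pE_1Z+(1-p)E_0Z\bigr)+c(q)$$

has the unique maximizer q = p. Here a(q) is the number of shares that a trader reporting q holds, each paying Z, and −c(q) is their cost. The pricing rule is arbitrary. The procedure of Theorem 2, with B = 1/η, supports truthful trading by the proof of Theorem 3(b).

Let Q be the symmetric binary signal with likelihood ratios h and 1/h, where h > 1 and 2√h/(1+h) = 1−δ. Let Q⁰ and Q¹ be the laws of its likelihood ratio under Y = 0 and Y = 1.

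**Theorem 4.** Let 0 < δ ≤ 1/10 and 0 < η ≤ 1/30. Consider a settlement procedure for 𝓒(δ, η) that supports truthful trading. Let z_y = E_yZ when all signals have law Q.

**(a)** The number N of inputs read is not bounded, and it cannot be chosen independently of the inputs.

**(b)** Suppose z₀ ≤ ε and z₁ ≥ 1−ε, where 0 < ε ≤ 1/4. Then, when all signals have law Q,

$$E_1N\ \ge\ \max\left\{\frac1{1500\,\delta\eta},\ \frac{\log(1/\varepsilon)}{30\,\delta}\right\}.$$

Thus Theorem 2 is optimal up to an absolute constant, jointly in δ, η and ε.

*Proof.* The idea is that truthfulness forces a polynomial identity in the signal laws. That identity then holds for signed measures too.

**Step 1: an open set of admissible signals.** Put

$$\chi=E_{Q^1}\ell-1=h+1/h-2=4(1-\delta)^{-2}-4.$$

For δ ≤ 1/10 we have χ ≤ 10δ ≤ 1. So h < 3, and Q satisfies the conditions of 𝓒(δ, η).

Let K = 1/(6η) ≥ 5 and Λ = {1/K, 1/h, 1, h, K}. Write [x] for the unit mass at x. Let A be the affine space of signed measures μ on Λ with

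$$\sum_x\mu(x)=\sum_x x\mu(x)=1.$$

A positive μ ∈ A describes a signal with law μ(x) under Y = 0 and xμ(x) under Y = 1. Its likelihood ratio is x.

Let D ⊂ A be defined by the strict inequalities

$$\mu(x)>\eta\ \text{ and }\ x\mu(x)>\eta\quad(x\in\Lambda),\qquad \sum_x\mu(x)\sqrt x<1-\delta.$$

The set D is open in A, and its members satisfy the conditions of 𝓒(δ, η).

To see that D is nonempty, mix three signals with equal weights: Q, the uninformative signal, and the symmetric binary signal with ratios K and 1/K. Every conditional probability of the mixture is at least 1/(3(K+1)) > η. Its Bhattacharyya coefficient is below 1−δ, because 2√K/(1+K) ≤ √5/3 < 1−2δ.

**Step 2: the polynomial identity.** Fix n. For x ∈ Λⁿ, let F_y(x) ∈ [0,1] be the expected output when the first n inputs are x and the rest are drawn independently from Q^y. On Aⁿ define the polynomials

$$\Phi_y(\mu_1,\dots,\mu_n)=\sum_{x\in\Lambda^n}F_y(x)\prod_{i=1}^n x_i^{\,y}\mu_i(x_i),\qquad y=0,1.$$

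On Dⁿ, Φ_y equals E_yZ for the signal sequence (μ₁, …, μ_n, Q, Q, …).

At any point of Dⁿ we have Φ₀ ≠ Φ₁, since otherwise the best report would not depend on p. For every z strictly between Φ₀ and Φ₁, the unique maximizer of a(q)z + c(q) is

$$\frac{z-\Phi_0}{\Phi_1-\Phi_0}.$$

At any sufficiently close point of Dⁿ, the corresponding interval of values z overlaps this one in an open interval. The two affine formulas for the maximizer agree on the overlap. So the two points have the same Φ₀ and the same Φ₁.

Each Φ_y is thus constant on a nonempty open subset of Aⁿ. Being a polynomial, it is constant on all of Aⁿ. Evaluating at μ_i = Q⁰ gives

$$\Phi_y\equiv z_y\ \text{ on }A^n,\qquad z_0\ne z_1. \tag{8}$$

If the procedure halts within n inputs, the remaining inputs do not matter. Hence

$$|F_1(x)-F_0(x)|\le P(N>n\mid\text{the first $n$ inputs are }x). \tag{9}$$

**Step 3: proof of (a).** Take every μ_i = [1] in (8). Then F_y(1, …, 1) = z_y. By (9), for every n,

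$$P(N>n\mid\text{the first $n$ inputs equal }1)\ge|z_1-z_0|>0.$$

These inputs have positive probability for signals in D, so N is not bounded. If N were independent of the inputs and almost surely finite, the left side would tend to zero. This proves (a).

**Step 4: the first bound in (b).** The signed measure

$$\nu=Q^1-\frac{\chi}{K-1/K}\bigl([K]-[1/K]\bigr)$$

has mass 1 and mean 1, so ν ∈ A. Since K − 1/K ≥ 24K/25,

$$\|\nu-Q^1\|_1=\frac{2\chi}{K-1/K}\le125\,\delta\eta=:\gamma.$$

Expanding the product gives

$$\|\nu^{\otimes n}-(Q^1)^{\otimes n}\|_1\le(1+\gamma)^n-1.$$

Both product measures have mass 1, and F₀ takes values in [0,1]. By (8), the integral of F₀ against $\nu^{\otimes n}$ is z₀. Therefore

$$\int F_0\,d(Q^1)^{\otimes n}\le z_0+\tfrac12\bigl((1+\gamma)^n-1\bigr).$$

The integral of F₁ against $(Q^1)^{\otimes n}$ is z₁. Integrating (9) now gives

$$P_1(N>n)\ge z_1-z_0-\tfrac12\bigl((1+\gamma)^n-1\bigr).$$

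Take n = ⌊1/(3γ)⌋. We have z₁−z₀ ≥ 1/2 and (e^{1/3}−1)/2 < 1/4, so P₁(N > n) ≥ 1/4. Thus

$$E_1N\ge\frac{n+1}4\ge\frac1{12\gamma}=\frac1{1500\,\delta\eta}.$$

**Step 5: the second bound in (b).** Wald's inequality [9] concerns a sequential test on i.i.d. data that answers 1 with probability z_y under Q^y. It states that

$$E_1N\cdot\mathrm{KL}(Q^1\|Q^0)\ge\mathrm{KL}\bigl(\mathrm{Ber}(z_1)\,\|\,\mathrm{Ber}(z_0)\bigr).$$

Apply it to the test that answers 1 with probability Z. For ε ≤ 1/4, the right side is at least

$$(1-2\varepsilon)\log\frac{1-\varepsilon}{\varepsilon}\ge\frac38\log\frac1\varepsilon.$$

Also KL(Q¹‖Q⁰) = E_{Q¹} log ℓ ≤ χ ≤ 10δ. The bound follows. ∎

## 7. More than two outcomes

Now let Y ∈ {1, …, m}, and let reports be positive probability vectors. Consecutive truthful reports reveal an agent's likelihood ratio for every pair of outcomes, and Lemma 1 holds with the same proof.

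One cannot simply run a binary market for each event {Y = z}. Signals that are independent given Y need not be independent given Y ≠ z. We use pairwise comparisons instead.

**Theorem 5.** Suppose that, for every pair of outcomes, the signals' likelihood ratios satisfy the conditions of 𝓛(δ, B). There is a procedure, depending only on m, B and ε ∈ (0, 1/2), that halts almost surely and outputs W₁, …, W_m with

$$E[W_z\mid Y=y]=\mathbf 1\{y=z\},\qquad |W_z|\le\left(\frac{1-\varepsilon}{1-2\varepsilon}\right)^{m-1}.$$

Consequently, Theorem 3(a) holds for m outcomes with weights W_z, apart from its bound on the number of closers. The payoff equivalence in Theorem 3(c) also holds, for a truthful panel paid flat fees.

*Proof.* Assign agents in rotation to the unordered pairs of outcomes. For each pair, run an independent copy of the procedure of Theorem 2 on the agents assigned to it.

We first show that the copy for {y, z} halts under every true outcome x. Let H_n be the sum of the logarithms of its first n inputs. Fix these inputs, and let σ_n be the probability, over the procedure's coins, that it reads all of them. Then

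$$\sigma_n=\prod\rho\le\exp\Bigl(-\sum(d_0+d_1)\Bigr),$$

where the product and sum run over the first n rounds. By (7), after those rounds

$$0>\log e_0\ge\log\varepsilon+H_n-(B+2)\sum d_1.$$

The same holds for e₁, with −H_n and d₀. Hence

$$\sigma_n\le\exp\left(-\frac{|H_n|-\log(1/\varepsilon)}{B+2}\right). \tag{10}$$

Let ℓ be one input, the likelihood ratio of z against y. The density of the signal's law under x with respect to its law under y is at least 1/B. Also, √ℓ is a (√B/2)-Lipschitz function of log ℓ on the allowed range. So

$$\mathrm{Var}_x(\log\ell)\ge\frac1B\mathrm{Var}_y(\log\ell)\ge\frac4{B^2}\mathrm{Var}_y(\sqrt\ell)\ge\frac{4\delta}{B^2}.$$

Under x, the increments of H_n are therefore independent and uniformly bounded, with variances bounded below. Lindeberg's central limit theorem gives |H_n| → ∞ in probability. By (10) and σ_n ≤ 1, we get E_xσ_n → 0. So the copy halts almost surely.

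Now define

$$W_{zy}=\frac{\mathbf 1\{\text{the copy for }\{y,z\}\text{ answers }z\}-\varepsilon}{1-2\varepsilon},\qquad W_z=\prod_{y\ne z}W_{zy}.$$

Given Y, the factors of W_z are independent, because they use disjoint signals and independent coins. If Y = z, every factor has mean 1 by Theorem 2. If Y = y ≠ z, the factor W_{zy} has mean 0. Each factor is at most (1−ε)/(1−2ε) in absolute value.

This proves the two displayed properties. The consequences follow as in Theorem 3. ∎

## 8. Scope

As in [1], truthful reporting is not the only equilibrium, and we do not claim that it is the best-paid one. The signals used for settlement must still be conditionally independent. The lower bound concerns a common settlement value computed from the closers' likelihood ratios. Theorem 1 avoids it by letting a share's settlement depend on the price at which the share was bought.
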